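\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\begin{frontmatter}
\title{Order preserving algebraic linearization of coupled Riccati and Abel type chains: construction and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the systems $(d/dt+f_a(x))^mx_a=0$, $a=1,\ldots,N$, with polynomial kernels $f_a$ that need not coincide. For a class of kernels, called towers, a single formula gives a rational, time independent, order preserving linearization at every order $m\geq2$. Its degree is the least possible for a rational linearization that preserves time. The class contains the usual scalar and coupled Riccati and Abel chains, as well as families with unequal kernels. We also prove a converse for each $m\geq3$. Towers are the only algebraically linearizable cases among scalar chains, chains with a common kernel, and Riccati or Abel chains with an arbitrary coupling matrix. For arbitrary polynomial kernels the same holds outside a null set of coupling constants. An example shows that the converse fails for $m=2$. The dynamical symmetries of towers are obtained in closed form.
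\end{abstract}

\begin{keyword}
Linearization, Riccati and Abel chains, Dynamical symmetries, Newton polytope.
\end{keyword}
\end{frontmatter}

\section{Introduction}

The linearization problem for ordinary differential equations (ODEs) has two parts: to construct a transformation of a prescribed kind, and to decide which equations admit one. We consider both for the chains
\begin{equation}
\left(\frac{d}{dt}+f_a(x_1,\ldots,x_N)\right)^mx_a=0,\qquad a=1,\ldots,N,\quad m\geq2. \label{chain}
\end{equation}
For $N=1$, the kernels $f=kx$ and $f=kx^2$ generate the Riccati and Abel chains. Their first integrals and symmetries have been studied in \cite{euler,carinena,bruzon,mr}. The nonlocal substitution $U_a=x_a\exp\int f_a\,dt$ relates (\ref{chain}) to $U_a^{(m)}=0$, and yields the general solution for special scalar and coupled kernels \cite{cskl,coupled}.

Gladwin Pradeep et al. \cite{source} replaced this substitution by a local one, $u=x/h$, where $h$ depends on derivatives of $x$ and the order is not raised. They found algebraic linearizing transformations for the second order scalar and two-component Riccati and Abel equations, with $f_1=f_2$ in the coupled cases, and for the third order scalar Riccati equation. Their procedure needs a suitable first integral to be supplied for each equation. Muriel and Nucci \cite{mn} later obtained complete sets of first integrals, generalized symmetries and general solutions at all orders for the scalar kernels $kx^n$. A linearization of those scalar chains can be assembled from their integrals. Neither work gives necessary conditions on the kernel. Necessary conditions for integrability are available for planar systems \cite{acosta,demina}, but we know of no classification of the coupled chains (\ref{chain}).

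In this paper we identify the structure behind algebraic linearizability when the order, the number of components and the polynomial kernels are arbitrary. Theorem~\ref{t1} linearizes all chains with this structure, without radicals and with optimal degree. Theorem~\ref{t2} is the converse. Together they settle, in particular, the case $f_a=\sum_bk_{ab}x_b^n$ for every matrix $(k_{ab})$ and all $m\geq2$, $n\geq1$ except $(m,n)=(2,1)$.

Our construction uses the substitution of \cite{cskl,coupled} and the ansatz $u=x/h$ of \cite{source}. For the converse we expand the flow about a vertex of the Newton polytope of $f$. This is a form of Painlev\'e's small parameter method \cite{ince} and of the truncations of power geometry \cite{bruno}; see \cite{yoshida} for related rationality conditions. The integrality conditions we find resemble those defining Demazure roots \cite{demazure}, and an acyclicity condition like ours occurs for Lie algebras generated by root derivations \cite{als}.

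Section 2 sets up the problem and states the theorems. Section 3 constructs the transformations and gives examples, and Section 4 treats symmetries. The converse is proved in Section 5, and Section 6 lists what remains open. Appendix A contains a lemma on binomial integrals. Appendix B rules out kernels with poles.

\section{General theory}

We work over $\mathbb C$. Products and quotients of vectors are taken componentwise, $x^\beta=\prod_ax_a^{\beta_a}$, and $\ip{\lambda}{\beta}$ is the standard bilinear pairing. For a scalar $p$ and a vector $\lambda$, we write $p^\lambda$ for the vector $\exp(\lambda\log p)$.

Put $z_j=(d/dt+f)^jx$. The variables $z=(z_0,\ldots,z_{m-1})$ arise from $x,\dot x,\ldots,x^{(m-1)}$ by an invertible triangular polynomial substitution. In these variables (\ref{chain}) reads
\begin{equation}
\dot z_j=z_{j+1}-f(z_0)z_j,\qquad z_m=0. \label{sys}
\end{equation}
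Let $\A$ denote the total time derivative along (\ref{sys}). The solution with initial value $z$ at $t=0$ is $z_j(t)=w\,U^{(j)}(t)$, where
\begin{equation}
U(t)=\sum_{j=0}^{m-1}z_j\frac{t^j}{j!},\qquad \dot w=-w\,f(wU),\qquad w(0)=(1,\ldots,1). \label{w}
\end{equation}
The vector $w(t,z)$ is holomorphic on a connected neighbourhood of $\{t=0\}$.

A \emph{linearization} consists of a scalar $T(t,z)$ with $\A T\neq0$ and an $N$-vector $u(t,z)$ with two properties. First, the derivatives $u_j=((\A T)^{-1}\A)^ju$ satisfy $u_m=0$. Second, the components of $(T,u_0,\ldots,u_{m-1})$ are functionally independent. The linearization is \emph{algebraic} or \emph{rational} if $T$ and $u$ are. The \emph{degree} of a rational linearization is the number of preimages of a generic point $(T,u_0,\ldots,u_{m-1})$. Such maps are called contact transformations in \cite{source}. They act on the phase space of the equation, and need not be contact transformations in Lie's sense.

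We use the standard fact that holomorphic algebraic functions remain algebraic under differentiation, composition, and specialization of variables.

\begin{lemma}\label{flow}
Equation (\ref{chain}) has an algebraic linearization if and only if $w(t,z)$ is algebraic.
\end{lemma}

\begin{proof}
An algebraic linearization gives $mN$ independent algebraic first integrals, the components of $I_j=\sum_iu_{j+i}(-T)^i/i!$. Near a generic point the flow is determined by $I(t,z(t))=I(t_0,z(t_0))$. Hence it is algebraic, and so is $w=z_{m-1}(t)/z_{m-1}(0)$. Conversely, if $w$ is algebraic, the initial values $z_j(0)$ are algebraic functions of $(t,z(t))$. Then $T=t$, $u=\sum_jz_j(0)t^j/j!$ is an algebraic linearization.
\end{proof}

We call $f$ a \emph{tower} if
\begin{equation}
f(x)=\varphi_1(x)\lambda_1+\cdots+\varphi_r(x)\lambda_r,\qquad r\geq0, \label{tower}
\end{equation}
with vectors $\lambda_i\in\mathbb Q^N$ and nonzero scalar polynomials $\varphi_j$, where every monomial $x^\beta$ of $\varphi_j$ satisfies
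\begin{equation}
\ip{\lambda_i}{\beta}\in\mathbb Z_{\leq0}\ \ (i<j),\qquad \ip{\lambda_j}{\beta}=1,\qquad \ip{\lambda_i}{\beta}=0\ \ (i>j). \label{cond}
\end{equation}
Its \emph{index} $\iota$ is the index in $\mathbb Z^N$ of the lattice
\[
M=\{\gamma\in\mathbb Z^N:\ip{\lambda_i}{\gamma}\in\mathbb Z\text{ for all }i\}.
\]
For example, if all the $f_a$ equal one homogeneous polynomial of degree $n\geq1$, then $f$ is a tower with $r=1$, $\lambda_1=(1,\ldots,1)/n$ and $\iota=n$. This covers all the examples of \cite{source}.

\begin{theorem}\label{t1}
Let $f$ be a tower and $m\geq2$. Formula (\ref{u}) below, with $T=t$, is a rational linearization of (\ref{chain}) of degree $\iota$, in which $u$ does not depend explicitly on $t$. Every rational linearization with $T=t$ has degree divisible by $\iota$.
\end{theorem}

For the converse, write
\[
f=\sum_{\beta\in S}c_\beta x^\beta,\qquad c_\beta\in\mathbb C^N\setminus\{0\}.
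\]
A \emph{vertex} means a vertex of the convex hull of $S$. We call $f$ \emph{cyclic} if there are vertices $\beta_1,\ldots,\beta_L,\beta_{L+1}=\beta_1$ for which all the ratios $\ip{c_{\beta_i}}{\beta_{i+1}}/\ip{c_{\beta_i}}{\beta_i}$ are defined and are negative integers. We also attach a coupling constant to each monomial by setting $f^{(k)}=\sum k_\beta c_\beta x^\beta$ for $k\in\mathbb C^S$.

\begin{theorem}\label{t2}
Fix $m\geq3$ and a polynomial $f$ that is not a tower.
\begin{enumerate}
\item[(a)] If $f$ is not cyclic, then (\ref{chain}) has no algebraic linearization. This applies whenever $N=1$, or $f_1=\cdots=f_N$, or all coefficients of $f$ are nonnegative.
\item[(b)] The same conclusion holds if the points of $S$ are affinely independent.
\item[(c)] In every case, the set of $k$ for which the equation with kernel $f^{(k)}$ has an algebraic linearization lies in a countable union of proper algebraic subsets of $\mathbb C^S$.
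\end{enumerate}
\end{theorem}

By (\ref{cond}), different $\varphi_j$ have no monomial in common. Thus the properties of being a tower and of being cyclic are the same for $f$ and $f^{(k)}$ when all $k_\beta\neq0$.

\section{Linearizing transformations}

This section proves Theorem~\ref{t1} and illustrates it.

\subsection{Construction}

Define $p_1,\ldots,p_r$ by $p_j(0)=1$ and
\begin{equation}
\dot p_j=p_j\,\varphi_j\Big(U\prod_ip_i^{-\lambda_i}\Big)=\varphi_j\Big(U\prod_{i<j}p_i^{-\lambda_i}\Big). \label{p}
\end{equation}
By (\ref{cond}), the two expressions agree, and the last is a polynomial in $U,p_1,\ldots,p_{j-1}$. Successive integration shows that each $p_j(t,z)$ is a polynomial. The first expression shows that
\begin{equation}
w=\prod_jp_j^{-\lambda_j} \label{sol}
\end{equation}
solves (\ref{w}).

Let $s$ be the first component of $-z_{m-2}/z_{m-1}$. Equation (\ref{sys}) gives $\A s=-1$, so $t+s$ is constant on each solution. Define the rational functions
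\[
H_j(z)=p_j(s,z).
\]
On the open set where $s$ is small, (\ref{p}) gives $H_j=\exp\int_t^{t+s}\varphi_j(x)\,dt'$, the integral being taken along the solution through $(t,z)$. Hence $H_j\not\equiv0$ and $\A H_j=-\varphi_jH_j$ identically. Consequently
\begin{equation}
h=\prod_jH_j^{\lambda_j},\qquad v_j=\frac{z_j}{h} \label{v}
\end{equation}
satisfy $\A h=-fh$ and $\A v_j=v_{j+1}$, with $v_m=0$.

To invert (\ref{v}), note that the differential equations (\ref{p}) are invariant under the constant rescalings
\begin{equation}
p_j\mapsto\sigma_jp_j,\qquad U\mapsto U\prod_j\sigma_j^{\lambda_j}. \label{scale}
\end{equation}
Solve them with $U=\sum v_jt^j/j!$ and the conditions $p_j(s)=1$, and let $Q_j(v)$ be the value of $p_j$ at $t=0$. Since $s$ has the same expression in $v$ as in $z$, the function $Q_j$ is rational in $v$. Taking $\sigma_j=1/H_j$ in (\ref{scale}) gives
\begin{equation}
Q_j(v)=\frac1{H_j(z)},\qquad z_i=v_i\prod_jQ_j(v)^{-\lambda_j}. \label{inv}
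\end{equation}

It remains to remove the radicals. Choose a basis $\gamma_1,\ldots,\gamma_N$ of $M$ and put
\begin{equation}
J_a=v_{m-1}^{\gamma_a}=z_{m-1}^{\gamma_a}\prod_jH_j^{-\ip{\lambda_j}{\gamma_a}},\qquad u=\frac{J\,x}{z_{m-1}}. \label{u}
\end{equation}
The components of $J=(J_1,\ldots,J_N)$ are rational first integrals. Hence $u$ is rational and $u_j=Jv_j/v_{m-1}$. In particular, $u_{m-1}=J$ and $u_m=0$.

Let $\Gamma\subset(\mathbb C^*)^N$ be generated by the vectors $\exp(2\pi\mathrm i\lambda_j)$. This group is the annihilator of $M$, so it has order $\iota$. It acts on all the $z_j$, and on all the $v_j$, by multiplication. The exponents of each $\varphi_j$ lie in $M$, so $H_j$, $Q_j$ and $u_j$ are $\Gamma$-invariant.

Conversely, at a generic point $J$ determines $v_{m-1}$ up to $\Gamma$. The $u_j$ therefore determine $v$ up to $\Gamma$, and by (\ref{inv}) they determine $z$ up to $\Gamma$. The generic fibres are thus exactly the $\Gamma$-orbits. This proves functional independence and shows that the degree is $\iota$.

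\subsection{Minimality of the degree}

Take $U$ generic and choose the integration constants in (\ref{p}) generically, one after another. The $p_j$ are then nonconstant, their roots are simple, and no two share a root. By (\ref{scale}), the same holds for generic $z$ with $p_j(0)=1$.

By (\ref{sol}), continuation of a solution around a root of $p_j$ multiplies $z(t)$ by $\exp(-2\pi\mathrm i\lambda_j)$. A rational first integral stays constant during this continuation, so it is $\Gamma$-invariant. In any rational linearization with $T=t$, each $u_j$ is a polynomial in $t$ whose coefficients are rational first integrals. Its generic fibres are therefore unions of free $\Gamma$-orbits. This completes the proof of Theorem~\ref{t1}.

\subsection{Examples from the Riccati and Abel chains}

For $f=x^n$ we have $H=1+n\int_0^sU^n\,dt$ and $u=xz_{m-1}^{n-1}/H$. At second order this gives
\begin{align*}
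\ddot x+3x\dot x+x^3=0:&\qquad u=\frac{2x(\dot x+x^2)}{2\dot x+x^2},\\
\ddot x+4x^2\dot x+x^5=0:&\qquad u=\frac{3x(\dot x+x^3)^2}{3\dot x+x^3}.
\end{align*}
The first transformation is birational. The second has degree two, which cannot be lowered while keeping $T=t$.

For the third order Abel equation $\dddot x+5x^2\ddot x+8x\dot x^2+9x^4\dot x+x^7=0$, we have $z_1=\dot x+x^3$ and $z_2=\ddot x+4x^2\dot x+x^5$. The function
\[
u=\frac{15\,xz_2^4}{15z_2^3-30x^2z_1z_2^2+20xz_1^3z_2-4z_1^5}
\]
then satisfies $\dddot u=0$.

\subsection{An example with unequal kernels}

The kernel $f=(x,\,y-x)$ is a tower of index one, with $\lambda_1=(1,-1)$, $\lambda_2=(0,1)$, $\varphi_1=x$ and $\varphi_2=y$. Its second order member is
\[
\ddot x+3x\dot x+x^3=0,\qquad \ddot y+2(y-x)\dot y+(\dot y-\dot x)y+(y-x)^2y=0.
\]
With $X=\dot x+x^2$ and $Y=\dot y+(y-x)y$, the construction gives
\[
H_1=1-\frac{x^2}{2X},\qquad H_2=1-\frac{xy}{X}+\frac{x^2Y}{2X^2}+\frac{x^3y}{3X^2}-\frac{5x^4Y}{24X^3}.
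\]
Thus $u=(x/H_1,\ yH_1/H_2)$ transforms the system birationally into $\ddot u=0$.

\section{Dynamical symmetries}

After subtracting a multiple of $\A$, a dynamical symmetry becomes a vector field that has no $\partial_t$ component and commutes with $\A$. In the coordinates (\ref{v}), these fields are exactly
\[
\Omega_\psi=\sum_{j=0}^{m-1}\ip{\A^j\psi}{\partial_{v_j}},\qquad \A^m\psi=0.
\]
Here $\psi$ is any polynomial in $t$ of degree less than $m$ whose coefficients are vectors of first integrals. By (\ref{inv}), the characteristics of all dynamical symmetries of a tower are therefore
\[
\Omega_\psi x=h\psi-x\sum_j\lambda_j\,H_j\,\Omega_\psi(Q_j).
\]
For $f=x^n$ and $\psi=v_0$ we have $\Omega_\psi Q=n(Q-1)$, which gives the symmetry $xH\partial_x$ at every order.

One may also pull symmetries back through (\ref{u}). The inverse of its Jacobian matrix is rational in $z$. Hence every Lie point symmetry of $u^{(m)}=0$, having polynomial coefficients, gives a dynamical symmetry with rational coefficients.

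\section{Classification of coupled chains}

We now prove Theorem~\ref{t2}. By Lemma~\ref{flow}, the question is whether $w$ is algebraic.

\subsection{Conditions at a vertex}

\begin{lemma}\label{vertex}
Suppose $m\geq3$ and $w$ is algebraic. For each vertex $\alpha$ we have $\ip{c_\alpha}{\alpha}\neq0$, and the vector $\lambda_\alpha=c_\alpha/\ip{c_\alpha}{\alpha}$ is rational. Moreover, each $\beta\in S$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $\ip{\lambda_\alpha}{\beta}\in\mathbb Z_{\leq0}$;
\item[(ii)] $\ip{\lambda_\alpha}{\beta}=1$ and $c_\beta$ is a multiple of $\lambda_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\omega\in\mathbb Z^N$ so that the integers $d_\beta=\ip{\omega}{\beta-\alpha}$, for $\beta\neq\alpha$, are positive and distinct. Put $\tau=\epsilon^{\ip{\omega}{\alpha}}t$ and replace $U(t)$ in (\ref{w}) by $\epsilon^\omega U(\tau)$. Then
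\begin{equation}
\frac{dw}{d\tau}=-w\sum_{\beta\in S}\epsilon^{d_\beta}c_\beta U^\beta w^\beta. \label{eps}
\end{equation}
The solution is holomorphic in $(\tau,\epsilon,z)$ near $\tau=0$, including at $\epsilon=0$. It is algebraic for $\epsilon\neq0$, and hence everywhere. So all its Taylor coefficients in $\epsilon$ are algebraic in $(\tau,z)$.

First set $\epsilon=0$ and $U=(1,\ldots,1)$. If $\ip{c_\alpha}{\alpha}=0$, then $w=\exp(-c_\alpha\tau)$, which is not algebraic. Otherwise $w=(1+\ip{c_\alpha}{\alpha}\tau)^{-\lambda_\alpha}$, so $\lambda=\lambda_\alpha$ is rational. After rescaling time we may assume $c_\alpha=\lambda$.

Return to general $U$ and $\epsilon$, and put $p=w^{-\alpha}$ and $q=wp^\lambda$. These functions are algebraic, and $q^\alpha=1$. Equation (\ref{eps}) gives
\begin{align}
\frac{dp}{d\tau}&=U^\alpha+\sum_{\beta\neq\alpha}\epsilon^{d_\beta}\ip{c_\beta}{\alpha}\,U^\beta q^\beta p^{1-\ip{\lambda}{\beta}},\label{pp}\\
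\frac{dq}{d\tau}&=-q\sum_{\beta\neq\alpha}\epsilon^{d_\beta}\big(c_\beta-\ip{c_\beta}{\alpha}\lambda\big)U^\beta q^\beta p^{-\ip{\lambda}{\beta}}.\label{qq}
\end{align}
Since $c_\beta\neq0$, the terms belonging to $\beta$ are all polynomial in $(p,q)$ exactly when (i) or (ii) holds. At $\epsilon=0$ we have $q=(1,\ldots,1)$ and $p=Z$, where $Z=1+\int_0^\tau U^\alpha$.

Suppose some $\beta$ satisfies neither condition, and take the one with least $d_\beta$. Each Taylor coefficient of $(p,q)$ is found from the earlier ones by a quadrature. By induction, those of order less than $d_\beta$ are polynomials in $(\tau,z)$. At order $d_\beta$, some component equals a polynomial plus a nonzero constant multiple of
\begin{equation}
\int_0^\tau U^\beta Z^e\,d\tau',\qquad e\in\mathbb Q\setminus\mathbb Z_{\geq0}. \label{obs}
\end{equation}
This integral must therefore be algebraic.

There is a set $I\subset\{1,\ldots,N\}$ such that $n=\sum_{a\in I}\alpha_a$ is positive and differs from $l=\sum_{a\in I}\beta_a$. Indeed, take $I=\{a\}$ if $0<\alpha_a\neq\beta_a$ for some $a$, and take all the indices otherwise. Let $U_a$ be one arbitrary quadratic polynomial $\theta$ for all $a\in I$, which is allowed since $m\geq3$. Let $U_a=1$ for $a\notin I$. Then the algebraicity of (\ref{obs}) contradicts Lemma~\ref{binomial} of Appendix A.
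\end{proof}

\subsection{The acyclic case}

Assume the conclusions of Lemma~\ref{vertex}. Draw an arrow $\alpha\to\beta$ between vertices when $\ip{\lambda_\alpha}{\beta}<0$. Then $f$ is cyclic exactly when this graph has a directed cycle. We show that $f$ is a tower if there is no such cycle, which proves Theorem~\ref{t2}(a).

Group the vertices into classes according to the value of $\lambda_\alpha$, and call the distinct values $\lambda_1,\ldots,\lambda_r$. For a vertex $\beta$, condition (ii) is equivalent to $\lambda_\beta=\lambda_\alpha$. Vertices in one class have the same outgoing arrows, so a cycle of classes would give a cycle of vertices. We may therefore number the classes so that every arrow goes from a lower class to a higher one. Then (\ref{cond}) holds for each vertex $\beta$ of class $j$.

Write any $\beta\in S$ as a convex combination of vertices, and let $j$ be the highest class that occurs with positive weight. The total weight of that class equals $\ip{\lambda_j}{\beta}$. This number is positive, so by Lemma~\ref{vertex} it equals one and $c_\beta$ is a multiple of $\lambda_j$. Hence only vertices of class $j$ occur in the combination. Averaging (\ref{cond}) over them, and using the integrality in Lemma~\ref{vertex}, gives (\ref{cond}) for $\beta$. Collecting the monomials with the same $j$ yields (\ref{tower}).

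\subsection{Cycles}

We turn to (b) and (c). If no $f^{(k)}$ with $k\in(\mathbb C^*)^S$ has algebraic $w$, both statements hold. Otherwise $f$ satisfies the conclusions of Lemma~\ref{vertex}, since they do not depend on such $k$. As $f$ is not a tower, its graph has a cycle.

Take a shortest cycle $\beta_1,\ldots,\beta_L$, with indices modulo $L$, and now write $\lambda_i=\lambda_{\beta_i}$. There are no other arrows among these vertices. The $\lambda_i$ are distinct, since $\lambda_i=\lambda_j$ would give an arrow $\beta_i\to\beta_{j+1}$. Thus
\[
\ip{\lambda_i}{\beta_i}=1,\qquad \ip{\lambda_i}{\beta_{i+1}}=-l_i,\qquad l_i\in\mathbb Z_{\geq1},
\]
and all other pairings $\ip{\lambda_i}{\beta_j}$ vanish. The kernel $g=\sum_i\lambda_ix^{\beta_i}$ equals $f^{(k)}$ for a suitable $k\in\mathbb C^S$.

\begin{lemma}\label{cycle}
For the kernel $g$, the function $w$ is not algebraic.
\end{lemma}

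\begin{proof}
Suppose it is. Taking $U$ constant shows that the flow of $\dot x=-xg(x)$ is algebraic. The functions $\xi_i=x^{\beta_i}$ satisfy $\dot\xi_i=\xi_i(l_{i-1}\xi_{i-1}-\xi_i)$. Put $P_i=\exp\int_0^t\xi_i\,dt'$. Then
\begin{equation}
\frac{\dot P_i}{P_i}=\xi_i=\xi_i(0)\frac{P_{i-1}^{\,l_{i-1}}}{P_i},\qquad
\Delta:=\det\frac{\partial\log x(t)}{\partial\log x(0)}=\prod_iP_i^{-1}, \label{jac}
\end{equation}
where the last equality is Liouville's formula. The function $\Delta$ is algebraic.

If all $l_i=1$, the initial value $x(0)=(1,\ldots,1)$ gives $\xi_i\equiv1$. Then $\Delta=\exp(-Lt)$, a contradiction.

Otherwise, the matrix of exponents expressing the $\xi_i/\xi_i(0)$ through the $P_i$ has determinant $\pm(1-\prod l_i)\neq0$. So the $P_i$ are algebraic. Expand $x$ and the $P_i$ in Puiseux series at $t=\infty$, with coefficients in an algebraic closure of $\mathbb C(x(0))$. Derivatives with respect to $x(0)$ act on the coefficients only, so they do not increase the leading exponent. Hence $\Delta=O(1)$.

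Let $e_i$ be the leading exponent of $P_i$. Since $\dot P_i/P_i=O(1/t)$, equation (\ref{jac}) gives
\[
e_i\geq1+l_{i-1}e_{i-1}.
\]
If one exponent were nonnegative, the exponents would increase strictly all the way round the cycle. So they are all negative. Then $\Delta$ has leading exponent $-\sum e_i>0$, again a contradiction.
\end{proof}

The Taylor coefficients of $w(t,z)$ at the origin, for the kernel $f^{(k)}$, are polynomials in $k$. Let $V_B$ be the set of $k$ for which each $w_a$ satisfies a nonzero polynomial relation $R_a(t,z,w_a)=0$ of degree at most $B$. Such a relation is a linear dependence among finitely many power series. It is expressed by the vanishing of minors, so $V_B$ is an algebraic set. By Lemma~\ref{cycle}, $V_B\neq\mathbb C^S$. Taking the union over $B$ proves (c).

Constant rescalings of $t$ and $x$ replace $k_\beta$ by $\sigma_0\sigma^\beta k_\beta$ and preserve each $V_B$. If $S$ is affinely independent, they act transitively on $(\mathbb C^*)^S$. The proper algebraic set $V_B$ then cannot meet $(\mathbb C^*)^S$. This proves (b) and completes the proof of Theorem~\ref{t2}.

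\subsection{Coupled Riccati and Abel equations}

\begin{corollary}\label{matrix}
Let $f_a=\sum_bk_{ab}x_b^n$, with $m\geq2$, $n\geq1$ and $(m,n)\neq(2,1)$. Let $C$ index the nonzero columns of $(k_{ab})$. Equation (\ref{chain}) has an algebraic linearization if and only if the following hold:
\begin{enumerate}
\item for every $b\in C$, $k_{bb}\neq0$ and all the ratios $\rho_{ab}=k_{ab}/k_{bb}$ are rational;
\item for distinct $a,b\in C$, either $\rho_{ab}\in\mathbb Z_{\leq0}$ or columns $a$ and $b$ of $\rho$ coincide;
\item the graph on $C$ with an arrow $b\to a$ whenever $\rho_{ab}<0$ has no directed cycle.
\end{enumerate}
In that case (\ref{u}) is a rational linearization.
\end{corollary}

\begin{proof}
The exponents of the monomials $x_b^n$ are affinely independent. The three conditions are those of Lemma~\ref{vertex} together with acyclicity, so they say that $f$ is a tower. For $m\geq3$, apply Theorems~\ref{t1} and \ref{t2}(b).

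The assumption $m\geq3$ was used only to show that (\ref{obs}) is not algebraic. Suppose $m=2$, $n\geq2$, $x^\alpha=x_b^n$ and $x^\beta=x_a^n$. Take $U_b=\tau$ and $U_a=1+\eta\tau$. The terms of order zero and one in $\eta$ would give algebraic primitives of $Z^e$ and $\tau Z^e$, with $Z=1+\tau^{n+1}/(n+1)$. By (\ref{cheb}) in Appendix A, both $1/(n+1)$ and $2/(n+1)$ would be congruent to $-e$ modulo $\mathbb Z$. This is impossible.
\end{proof}

For $N=2$ with both columns nonzero, only two families remain, up to exchanging $x$ and $y$:
\[
f_1=f_2=k_1x^n+k_2y^n,
\]
and
\[
f_1=k_1x^n,\qquad f_2=k_2y^n-l\,k_1x^n,\qquad l=0,1,2,\ldots.
\]
The first, with $n=1,2$, is the one considered in \cite{source}.

The excluded case $(m,n)=(2,1)$ is a true exception. The kernel $f=(x,\ \frac32x+y)$ violates the second condition, so it is not a tower. However,
\[
w=(p_1^{-1},\ p_1^{-3/2}p_2^{-1}),\qquad \dot p_1=U_1,\qquad \dot p_2=U_2\,p_1^{-3/2}.
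\]
For $m=2$ and generic $z$, $p_1$ is a quadratic with distinct roots. The map $\ell\mapsto\dot\ell p_1-\frac12\ell\dot p_1$ is then injective, hence bijective, on polynomials of degree at most one. So $p_2=\ell p_1^{-1/2}+\mathrm{const}$, with $\ell$ rational in $z$, and $w$ is algebraic. The bound $m\geq3$ in Theorem~\ref{t2} is therefore sharp.

\section{Conclusion}

Every chain generated by a tower has an explicit rational linearization at all orders, and the least degree of a time preserving rational linearization is a lattice index. From order three onwards, towers account for all algebraic linearizations when the kernel is not cyclic or has affinely independent exponents. For all other polynomial kernels they do so for almost all coupling constants.

Two questions are not settled here. We have not excluded exceptional couplings for cyclic kernels with affinely dependent exponents. At second order we have proved the converse only for the kernels of Corollary~\ref{matrix}. Our negative results concern algebraic transformations, and do not exclude transformations involving logarithms or other transcendental functions.

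\appendix

\section{A binomial integral}

Let $k\in\mathbb Z$, $\nu\in\mathbb Z_{\geq1}$ and $e\in\mathbb Q\setminus\mathbb Z_{\geq0}$. If $\tau^{k-1}(1+\tau^\nu/\nu)^e$ has an algebraic primitive, then
\begin{equation}
k/\nu\equiv0\quad\text{or}\quad k/\nu\equiv-e\pmod{\mathbb Z}. \label{cheb}
\end{equation}
To see this, put $\xi=\tau^\nu/\nu$, which gives a multiple of $\xi^{k/\nu-1}(1+\xi)^e\,d\xi$. Chebyshev's theorem \cite{chebyshev} states that this form has an elementary primitive only if one of $e$, $k/\nu$, $e+k/\nu$ is an integer. This proves (\ref{cheb}) for $e\notin\mathbb Z$. If $e$ is a negative integer, the residue at $\xi=-1$ is a nonzero multiple of $\binom{k/\nu-1}{-e-1}$, which can vanish only if $k/\nu\in\mathbb Z$.

\begin{lemma}\label{binomial}
Let $n\geq1$ and $l\geq0$ be distinct integers, and let $e\in\mathbb Q\setminus\mathbb Z_{\geq0}$. For $\theta=\theta_0+\theta_1\tau+\theta_2\tau^2$, the integral
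\[
\int_0^\tau\theta^l\Big(1+\int_0^{\tau'}\theta^n\Big)^e\,d\tau'
\]
is not an algebraic function of $(\tau,\theta_0,\theta_1,\theta_2)$.
\end{lemma}

\begin{proof}
Suppose it is. Take $\theta=\tau^d+\eta\tau^{d+j}$, where $(d,j)$ is $(1,1)$ or $(2,-2)$. Put $\nu=nd+1$ and $Z=1+\tau^\nu/\nu$. At $\eta=0$ the integrand is $\tau^{ld}Z^e$, and its derivative in $\eta$ is
\[
l\tau^{ld+j}Z^e+\frac{n\tau^{ld+1+j}}{\nu+j}(Z^e)'
=\frac{(l-n)(1+j)}{\nu+j}\,\tau^{ld+j}Z^e+\Big(\frac{n\tau^{ld+1+j}Z^e}{\nu+j}\Big)'.
\]
The first coefficient on the right is nonzero. Hence (\ref{cheb}) holds for both $k=ld+1$ and $k=ld+1+j$. The two values of $k/\nu$ differ by $j/\nu\notin\mathbb Z$, so $e\equiv\pm j/\nu$ modulo $\mathbb Z$.

The choice $(d,j)=(1,1)$ shows that $e$ has reduced denominator $n+1$. The choice $(2,-2)$ shows that it has reduced denominator $2n+1$. This contradicts $n\geq1$.
\end{proof}

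\section{Kernels with poles}

For $m\geq3$, a rational kernel that admits an algebraic linearization must be a polynomial, so allowing rational kernels adds no new cases.

Indeed, Lemma~\ref{flow} remains valid away from the poles of $f$. Put $t=\epsilon\tau$ and replace $U(t)$ by $U(\tau)$ in (\ref{w}), so that $dw/d\tau=-\epsilon wf(wU)$. The coefficient of $\epsilon$ in $w$ shows that $\int f_a(U(\tau))\,d\tau$ is algebraic.

If $f_a$ is not a polynomial, there are vectors $x^0,x^1$ such that $f_a(x^0+\zeta x^1)$ has a pole, of some order $k$, at $\zeta=0$. Take $U=x^0+(\tau^2-\eta^2)x^1$ with $\eta\neq0$ small. The residue of $f_a(U)$ at $\tau=\eta$ is asymptotic to a nonzero multiple of $\eta^{1-2k}$. The primitive therefore contains a logarithm, which is a contradiction.

\end{document}
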